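\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\OO}{\mathrm{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\E}{\mathop{\mathsf{E}}\nolimits}

\title{\bf A short proof of the Bezout theorem in the mean for spherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gichev's formula for the mean Hausdorff
measure of the set of common zeroes of $k\leq m$ random spherical
harmonics of arbitrary degrees on $\bbS^m$. This set is realized as a
fibre of a mapping to a torus, all fibres of which have the same
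distribution. One application of the coarea formula then reduces the
problem to linear equations. Neither a kinematic formula nor the
Kac--Rice formula is used.
\end{abstract}

\section*{Introduction}

Choose real spherical harmonics of positive degrees $n_1,\dots,n_k$ on
$\bbS^m$, where $k\leq m$, independently and uniformly among those of
unit $L^2$-norm. Gichev (\cite[Theorem~6]{Gi}) proved that the
$(m-k)$-dimensional measure of their common zero set has the mean value
$$
\omega_{m-k}\,m^{-\frac k2}\sqrt{\lambda_{n_1}\cdots\lambda_{n_k}},
$$
where $\lambda_n=n(n+m-1)$ and $\omega_r$ is the volume of $\bbS^r$.
For $k=m$ this is the ``Bezout theorem in the mean'', which answers a
question of Polterovich. The purpose of this note is to prove the
formula, for all $k$ and all degrees, by simpler means
(Theorem~\ref{main}).

The case $k=1$ is due to B\'erard (\cite{Be}) and Neuheisel
(\cite{Ne}). Formulas of this kind for systems of random polynomials
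were found by Kostlan and by Shub and Smale; see \cite{SS} and the
survey \cite{EK}, which also treats harmonic polynomials. B\"urgisser
(\cite{Bu}) covered all orthogonally invariant Gaussian polynomials.
Extensions to isotropy irreducible homogeneous spaces are given in
\cite{Gi2} and \cite{AK}.

The known proofs use one of the following methods. In \cite{Gi}, the
sphere is immersed into the space of harmonics, and the equations are
removed one at a time by Federer's kinematic formula for rectifiable
sets; \cite{EK}, \cite{Gi2}, and \cite{AK} also rest on integral
geometry. The second method is the Kac--Rice formula. Granted that
formula, the theorem follows quickly, but the work is then in its
proof. The coarea formula yields it only for \emph{almost every}
level, and the passage to the level zero needs a study of degenerate
zeroes and a limiting argument (see \cite{AAL}). The third method,
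which also proves versions of the Kac--Rice formula, is the double
fibration (\cite{SS}, \cite[Appendix~C]{Le}). Here one forms the
manifold of all pairs (system, solution), applies the coarea formula
to both of its projections, and computes the ratio of their Jacobians.

We replace the level sets of harmonics by the level sets of their
phases. If $u,v$ are independent Gaussian harmonics of the same
degree, then $N_u=u^{-1}(0)$ is, up to a negligible set, the zero
level of $\arg(v+iu)$ modulo $\pi$. Multiplication by $e^{it}$ shifts
the phase and preserves the distribution of $v+iu$. Hence the mean
measure of the zero level \emph{equals} its average over all levels,
and this average is what the coarea formula computes. The same works
for $k$ equations at once. Thus there is no induction on $k$, no limit
in the level, no transversality lemma, and no incidence manifold. No
Jacobian or Gaussian integral has to be evaluated.

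The closest argument known to me is that of G\"otze, Kaliada, and
Zaporozhets (\cite{GKZ}). They solve the equations for some of the
coefficients of a random polynomial and treat these coefficients as a
random level in the coarea formula. The use of the coarea formula for
sphere-valued mappings with singularities is familiar from \cite{ABL}.
Lemma~\ref{jet} below is standard (compare \cite[Section~2]{AK}), and
so is the practice of finding a constant from the linear case. What
this note contributes is the use of the phase symmetry, together with
Lemma~\ref{neg}.

\section{Common zeroes as a fibre of the phase mapping}

Let $\cH_n$, $n\geq1$, be the space of real spherical harmonics of
degree $n$ on the unit sphere $\bbS^m\subset\bbR^{m+1}$, with the
$L^2$ inner product for the invariant probability measure. The group
$\OO(m+1)$ acts on $\cH_n$ orthogonally, and $\Delta u=-\lambda_nu$
for $u\in\cH_n$. We write $\frh^r$ for the $r$-dimensional Hausdorff
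measure ($\frh^0$ counts points) and put
$$
\lambda_n=n(n+m-1),\qquad s_n=\sqrt{\lambda_n/m},\qquad
\omega_r=\frh^r(\bbS^r).
$$
Given $\bfn=(n_1,\dots,n_k)$, let $u_1,\dots,u_k$ be independent and
uniformly distributed on the unit spheres of
$\cH_{n_1},\dots,\cH_{n_k}$. Denoting the expectation by $\E$, set
\begin{equation}\label{def}
N=N_{u_1}\cap\dots\cap N_{u_k},\qquad M_\bfn=\E\frh^{m-k}(N).
\end{equation}

\begin{theorem}[\cite{Gi}]\label{main}
For $1\leq k\leq m$ and any positive integers $n_1,\dots,n_k$,
$$
M_\bfn=\omega_{m-k}\,s_{n_1}\cdots s_{n_k}
=\omega_{m-k}\,m^{-\frac k2}\sqrt{\lambda_{n_1}\cdots\lambda_{n_k}}.
$$
\end{theorem}

The only result we quote is the coarea formula for smooth mappings
(\cite[3.2.22]{Fe} or \cite[Appendix]{Ho}). Let
$\theta=(\theta_1,\dots,\theta_k)$ be a smooth mapping of an
$m$-dimensional Riemannian manifold $\Omega$ to the torus
$T=(\bbR/\pi\bbZ)^k$, where $k\leq m$. Then, for every Borel set
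$B\subseteq\Omega$,
\begin{equation}\label{coarea}
\int_T\frh^{m-k}\big(B\cap\theta^{-1}(t)\big)\,dt
=\int_B|\nabla\theta_1\wedge\dots\wedge\nabla\theta_k|\,d\frh^m.
\end{equation}
The integrand on the right is the $k$-volume of the parallelepiped
spanned by the gradients. Critical points are allowed. Here and below,
integrals of nonnegative functions may be infinite.

By a \emph{Gaussian harmonic} of degree $n$ we mean
$$
u=d^{-\frac12}(\xi_1e_1+\dots+\xi_de_d),
$$
where $e_1,\dots,e_d$ is an orthonormal basis of $\cH_n$ and the
$\xi_l$ are independent standard normal variables. Its distribution is
invariant under all orthogonal transformations of $\cH_n$. So
$u/\|u\|$, which has the same zeroes as $u$, is uniform on the unit
sphere, and we may take the $u_j$ in (\ref{def}) to be Gaussian.

\begin{lemma}\label{jet}
Let $u$ be a Gaussian harmonic of degree $n$ and $x\in\bbS^m$. Then
$\big(u(x),\,s_n^{-1}\nabla u(x)\big)$ is a standard normal vector in
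$\bbR\oplus T_x\bbS^m$.
\end{lemma}

\begin{proof}
The vector is Gaussian with mean zero, so we only need its covariance.
The function $\E u^2$ on $\bbS^m$ is $\OO(m+1)$-invariant and has
average $\E\|u\|^2=1$. Hence $\E u^2\equiv1$, and
$$
0=\tfrac12\nabla\E u^2=\E(u\nabla u),\qquad
0=\tfrac12\Delta\E u^2=\E|\nabla u|^2-\lambda_n.
$$
The covariance operator of $\nabla u(x)$ commutes with the stabilizer
$\OO(m)$ of $x$, so it is scalar. Its trace is $\lambda_n=ms_n^2$.
\end{proof}

\begin{lemma}\label{neg}
Let $v_1,\dots,v_k$ be Gaussian harmonics,
$V=\{v_1\cdots v_k\neq0\}$, and $\mu$ be a fixed Borel measure on
$\bbS^m$, finite or not. Then $\mu(V)=\mu(\bbS^m)$ almost surely.
\end{lemma}

\begin{proof}
By Lemma~\ref{jet}, any given point lies in the open set $V$ almost
surely. If $\mu$ is finite, then $\E\mu(\bbS^m\setminus V)=0$ by
Fubini's theorem. Otherwise, by compactness, there is a point all of
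whose neighbourhoods have infinite measure, and $V$ is almost surely
one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take independent Gaussian harmonics $u_1,v_1,\dots,u_k,v_k$, where
$u_j$ and $v_j$ have degree $n_j$, and put $f_j=v_j+iu_j$. On the open
set $\Omega=\{f_1\cdots f_k\neq0\}$ we have the smooth \emph{phase
mapping}
$$
\theta:\Omega\to T,\qquad \theta_j=\arg f_j \bmod \pi.
$$
Its fibre over zero is the set where all $f_j$ are real and nonzero:
$\theta^{-1}(0)=N\cap V$. Fixing $u_1,\dots,u_k$ and applying
Lemma~\ref{neg} to the restriction of $\frh^{m-k}$ to $N$, we see that
the mean measure of this fibre is $M_\bfn$.\footnote{Measurability is
routine. Let $K_p\subseteq\bbS^m$ be the sections of a closed subset
of $\bbR^q\times\bbS^m$. An open cover of $K_p$ also covers all nearby
sections, so the $\delta$-approximations to $\frh^r(K_p)$ by open
covers are upper semicontinuous in $p$. Hence $\frh^r(K_p)$ is a Borel
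function of $p$. By monotone convergence this extends to countable
unions of closed sets. It therefore applies to $N$ and
$\theta^{-1}(t)$, with $t$ and the coefficients of the harmonics as
parameters.}

Let $t\in T$. Replacing each $f_j$ with $e^{-it_j}f_j$ turns $\theta$
into $\theta-t$. This does not change the joint distribution of
$f_1,\dots,f_k$, since it only rotates pairs of independent standard
normal coefficients. Therefore
$$
\E\frh^{m-k}\big(\theta^{-1}(t)\big)=M_\bfn
\quad\mbox{for every } t\in T.
$$
Now take the expectation in (\ref{coarea}) with $B=\Omega$. Any given
point lies in $\Omega$ almost surely, so Fubini's theorem gives
\begin{equation}\label{key}
\pi^kM_\bfn=\int_{\bbS^m}
\E|\nabla\theta_1(x)\wedge\dots\wedge\nabla\theta_k(x)|\,d\frh^m(x),
\end{equation}
where
\begin{equation}\label{grad}
\nabla\theta_j=\frac{v_j\nabla u_j-u_j\nabla v_j}{u_j^2+v_j^2}.
\end{equation}
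By (\ref{grad}) and Lemma~\ref{jet}, the independent vectors
$s_{n_j}^{-1}\nabla\theta_j(x)$ have a distribution which does not
depend on the degrees. By (\ref{key}), the ratio
$M_\bfn/(s_{n_1}\cdots s_{n_k})$ is thus the same for all $\bfn$.

For $\bfn=(1,\dots,1)$ we have $s_1=1$, and the $u_j$ are linear
forms, almost surely linearly independent. Then $N$ is a great sphere
of dimension $m-k$, and the ratio equals $\omega_{m-k}$.
\end{proof}

\section{Other manifolds and function spaces}

The eigenvalue equation and the symmetry of the sphere were used only
in Lemma~\ref{jet}. Taking its conclusion as a hypothesis, we get a
common proof of several other known formulas.

\begin{proposition}\label{gen}
Let $X$ be a compact Riemannian manifold of dimension $m\geq k$, and
let $u_1,\dots,u_k$ be independent centred Gaussian elements of finite
dimensional subspaces of $C^\infty(X)$. Suppose that there are
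constants $a_j>0$ such that $\E u_j(x)^2=1$ and
$\E(\partial_eu_j(x))^2=a_j^2$ for all $x\in X$ and all unit vectors
$e\in T_xX$. Then, for every Borel set $B\subseteq X$,
$$
\E\frh^{m-k}(B\cap N_{u_1}\cap\dots\cap N_{u_k})
=\frac{\omega_{m-k}}{\omega_m}\,a_1\cdots a_k\,\frh^m(B).
$$
\end{proposition}

\begin{proof}
Differentiating $\E u_j^2=1$, we see that
$(u_j(x),a_j^{-1}\nabla u_j(x))$ is a standard normal vector. Let the
$v_j$ be independent copies of the $u_j$. Repeat the proofs of
Lemma~\ref{neg} and of (\ref{key}) on $X$, intersecting $N$ and all
fibres with $B$. The integral in (\ref{key}) is now taken over $B$. By
(\ref{grad}), its integrand is $c\,a_1\cdots a_k$, where $c$ depends
only on $m$ and $k$. Linear forms on $\bbS^m$ show that
$c\,\omega_m=\pi^k\omega_{m-k}$.
\end{proof}

\begin{remark}\rm
Let $X$ be a compact isotropy irreducible homogeneous space. Replace
$\cH_n$ with a nonzero invariant space of eigenfunctions of $-\Delta$
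with an eigenvalue $\lambda>0$. A symmetric operator which commutes
with an irreducible group is scalar, so the proof of Lemma~\ref{jet}
remains valid and gives $a=\sqrt{\lambda/m}$. This recovers the
formulas for nodal sets in \cite{Gi2} and \cite{AK}. For Gaussian
polynomials on $\bbS^m$ with covariances $\langle x,y\rangle^{n_j}$ we
have $a_j=\sqrt{n_j}$. With $k=m$ we get $2\sqrt{n_1\cdots n_m}$
common zeroes on average, which is the theorem of Shub and Smale
(\cite{SS}).
\end{remark}

\begin{remark}\rm
If $X$ is a compact submanifold of a unit sphere and the $u_j$ are
linear forms with independent standard normal coefficients, then
$a_j=1$, and Proposition~\ref{gen} is the spherical Crofton formula.
So the argument also proves, for smooth submanifolds, the tool on
which the integral geometric proofs of Theorem~\ref{main} are based.
\end{remark}

\end{document}
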